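\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\adm}{\mathrm{adm}}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theor}{Theorem}

\begin{document}

\centerline{\Large\bf Almost all gaps in the Lagrange spectrum}
\vspace*{2mm}
\centerline{\Large\bf have a non-admissible left endpoint}
\vspace*{8mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A point $\lambda$ of the Lagrange spectrum $\LL$ is called \textit{admissible} if some irrational $\alpha$ with Lagrange constant $\lambda$ satisfies
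$$
\biggl|\alpha-\frac pq\biggr|\le\frac1{\lambda q^2}
$$
for infinitely many fractions $p/q$. Malyshev claimed that all points of $\LL$ are admissible. Gayfulin found a counterexample, and later a sequence of counterexamples converging to $1+\sqrt5$. He also proved that every counterexample is the left endpoint of a gap. We show that Malyshev's claim fails at almost every left endpoint. The spectrum has $\delta^{-1+o(1)}$ gaps of length at least $\delta$, and only $O(\delta^{-1+\eta})$ of them have an admissible left endpoint, for some $\eta>0$.

We also prove a local version. In any interval where $\LL$ has measure zero, the counterexamples accumulate at every non-isolated point of $\LL$. Their infimum is therefore $3$, and their closure has Hausdorff dimension $1$.
\end{abstract}

\section{Introduction}
The Lagrange spectrum $\LL$ consists of the finite values of
$$
\mu(\alpha)=\Bigl(\liminf_{q\to\infty}\,\min_{p\in\mathbb Z}|q(q\alpha-p)|\Bigr)^{-1},\qquad \alpha\in\mathbb R\setminus\mathbb Q .
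$$
For a doubly infinite sequence $A=(a_i)$ of positive integers put
$$
\lambda_i(A)=[a_i;a_{i+1},\ldots]+[0;a_{i-1},a_{i-2},\ldots],\qquad M(A)=\sup_i\lambda_i(A).
$$
The finite values of $\limsup_{i\to\infty}\lambda_i(A)$ form $\LL$, and those of $M(A)$ form the Markoff spectrum $\MM\supset\LL$. The set $\LL$ is the closure of the set of values $M(P)$ of periodic sequences $P$. Its least point is $\sqrt5$, its least accumulation point is $3$, and it contains $[5,\infty)$. For these facts see \cite{CF}. A \textit{gap} is a bounded component of $\mathbb R\setminus\LL$.

An irrational $\alpha$ is \textit{attainable} if $|\alpha-p/q|\le1/(\mu(\alpha)q^2)$ has infinitely many solutions. A point $\lambda\in\LL$ is \textit{admissible} if $\lambda=\mu(\alpha)$ for some attainable $\alpha$. Malyshev \cite{Mal} claimed that every point of $\LL$ is admissible. Gayfulin \cite{G1} disproved this with the example
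$$
[3;3,3,2,1,\overline{1,2}]+[0;2,1,\overline{1,2}]\approx3.69147,
$$
and showed that only left endpoints of gaps can fail to be admissible. In \cite{G2} he obtained the following criterion.

\medskip
\noindent\textbf{Criterion.} \textit{The left endpoint $a$ of a gap is admissible if and only if $\lambda_0(P)=M(P)=a$ for some periodic sequence $P$.}
\medskip

He applied it to a sequence of gaps found by Gbur and obtained infinitely many non-admissible numbers, converging to $1+\sqrt5$. To our knowledge this is the strongest earlier result on the size of the set $\cN$ of non-admissible numbers. It rests on computing the endpoints explicitly. For more recent work on explicit gaps see \cite{JMM,EMM}.

Moreira \cite{Mor} proved that $d(t)=\dim_H(\LL\cap(-\infty,t))$ is a continuous function which takes all values in $[0,1]$. It first reaches $1$ at $t_1=3.334384\ldots$ \cite{MMPV}. Matheus and Moreira \cite{MM} proved that $\dim_H(\MM\setminus\LL)<1$. We use both results to study $\cN$ without computing any endpoint.

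\section{Main results}
Call a gap admissible if its left endpoint is admissible. Let $G(\delta)$ be the number of gaps of length at least $\delta$, and let $G^{\adm}(\delta)$ be the number of admissible ones among them. Our first theorem says that the proportion of admissible gaps tends to zero like a power of $\delta$.

\begin{theor}\label{global}
There exists $\eta>0$ such that, as $\delta\to0$,
$$
G(\delta)=\delta^{-1+o(1)},\qquad G^{\adm}(\delta)=O(\delta^{-1+\eta}).
$$
\end{theor}

Parts of the spectrum of small dimension contribute little to this count, so they need a separate statement. We write $G_I$ and $G_I^{\adm}$ when only the gaps contained in $I$ are counted.

\begin{theor}\label{local}
Let $I$ be a compact interval whose endpoints are not in $\LL$. Suppose that $\LL\cap I$ is infinite and that $d=\dim_H(\LL\cap I)<1$. Then $d>0$, and there exists $\eta>0$ such that
$$
G_I(\delta)=\delta^{-d+o(1)},\qquad G_I^{\adm}(\delta)=O(\delta^{-d+\eta}).
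$$
\end{theor}

The two theorems determine the closure of $\cN$ wherever the spectrum has measure zero. Let $\LL'$ be the set of accumulation points of $\LL$.

\begin{theor}\label{closure}
If $J$ is an open interval and $\LL\cap J$ has measure zero, then $\overline{\cN}\cap J=\LL'\cap J$. In particular,
$$
\overline{\cN}\cap(-\infty,t_1]=\LL'\cap(-\infty,t_1],\qquad \inf\cN=3,\qquad \dim_H\overline{\cN}=1 .
$$
\end{theor}

The hypothesis on $J$ cannot simply be dropped, since $\LL$ contains intervals, even below Hall's ray \cite{Y}. We do not know whether $\cN$ accumulates at every point where gaps accumulate. Nor do we determine the best values of $\eta$.

The proofs run as follows. Let $P$ be a periodic sequence which realizes a left endpoint. If we change one piece of $P$ suitably, we get a point of $\LL$ inside the gap, unless $\lambda_j(P)$ is very close to $\lambda_0(P)$ for some $j$ in a controlled range. We then show that such coincidences are rare. Changing a piece of a sequence in order to land in a gap is the device of \cite{G1,G2}. The construction of complete shifts from words which lie between two other words is due to Moreira \cite{Mor}.

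Sections 3 and 4 are common to both counting theorems. Theorem \ref{local} is proved in Section 5, Theorem \ref{global} in Sections 6--8, and Theorem \ref{closure} in Section 9.

\section{Words and nodes}
All gaps lie in $(2,5)$, so from now on all letters belong to $\{1,2,3,4\}$. For a word $w=w_1\ldots w_n$, let $|w|=n$, let $w^T$ be its reversal, and let $q(w)$ be the denominator of $[0;w]$. The \textit{size} of $w$ is $\|w\|=q(w)^{-2}$, and the empty word has size $1$. Put $g_w(x)=[0;w_1,\ldots,w_{n-1},w_n+x]$ for $x\in[0,1]$. We use the classical identities
\begin{equation}\label{cont}
q(uv)=q(u)q(v)\bigl(1+[0;u^T][0;v]\bigr),\qquad |g_w'(x)|=\frac{\|w\|}{(1+[0;w^T]x)^2},
\end{equation}
together with
$$
\tfrac14\|u\|\|v\|\le\|uv\|\le\|u\|\|v\|,\qquad \|w^T\|=\|w\|\le2^{1-|w|}.
$$
Two continued fractions which begin with $w$ differ by at most $\|w\|$. If both are infinite and $w$ is their longest common beginning, they differ by at least $c_0\|w\|$, where $c_0>0$ is absolute.

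For $0<r\le1$, an \textit{$r$-word} is a word of size at most $r$ whose proper prefixes all have size greater than $r$. Its size exceeds $r/25$. Every infinite sequence begins with exactly one $r$-word. The intervals $g_w([0,1])$ of different $r$-words do not overlap, which orders the $r$-words. An interval of length $O(r)$ contains $[0;w]$ for only $O(1)$ of them. The continued fractions with letters at most $4$ form a regular Cantor set of dimension less than $1$, so we may fix $\sigma\in(0,1/2)$ such that
\begin{equation}\label{sigma}
\text{the number of $r$-words is }O(r^{\sigma-1}).
\end{equation}

The \textit{$r$-node} of $A$ is the triple $(U,a_0,V)$, where $U$ and $V$ are the $r$-words with which $a_{-1}a_{-2}\ldots$ and $a_1a_2\ldots$ begin. Its \textit{value} $a_0+[0;U]+[0;V]$ is within $2r$ of $\lambda_0(A)$. The $rr'$-node is determined by the $r$-node and the two $r'$-words which follow $U$ and $V$.

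\begin{lem}\label{two}
Let $j\ge1$. Fix $a_0,\ldots,a_j$ and the $r$-word with which $a_{-1}a_{-2}\ldots$ begins. If $\lambda_j(A)-\lambda_0(A)=O(r)$, there are only $O(1)$ possibilities for the $r$-word which follows $a_j$.
\end{lem}
\begin{proof}
Put $x=[0;a_{-1},\ldots]$ and $y=[0;a_{j+1},\ldots]$. Then
$$
\lambda_j-\lambda_0=a_j-a_0+\bigl(g_{a_{j-1}\ldots a_0}(x)-x\bigr)+\bigl(y-g_{a_1\ldots a_j}(y)\bigr).
$$
The first bracket is known to within $2r$. The second has derivative at least $11/36$ for $y\in[1/5,1]$. So $y$ is known to within $O(r)$.
\end{proof}

\begin{lem}\label{inL}
Let $A=\ldots b_{-2}b_{-1}Zb_1b_2\ldots$, where $Z$ is a word and the $b_i$ belong to a finite set of words $\cB$. If every doubly infinite concatenation $B$ of words of $\cB$ has $M(B)\le M(A)$, then $M(A)\in\LL$.
\end{lem}
\begin{proof}
Write the words $b_{-n}\ldots b_{-1}Zb_1\ldots b_n$, $n=1,2,\ldots$, one after another. The limit points of the shifts of this sequence are all the shifts of $A$, and some concatenations of words of $\cB$. So its Lagrange constant is $M(A)$.
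\end{proof}

For $s>0$, an \textit{$s$-system} is a set $\cB$ of words of equal length such that $\#\cB\cdot(\|b\|/4)^s\ge1$ for all $b\in\cB$. The reversed words form an $s$-system $\cB^T$. Let $C(\cB)$ be the set of numbers $[0;b_1,b_2,\ldots]$ with $b_i\in\cB$. Let $\mu_\cB$ be the law of this number when the $b_i$ are independent and uniformly distributed. The cylinder of $b_1\ldots b_n$ has mass at most $\|b_1\ldots b_n\|^s$, and hence
\begin{equation}\label{frost}
\mu_\cB(J)\ll|J|^s\quad\text{for all intervals }J.
\end{equation}
In particular $s\le\dim_HC(\cB)<1$.

\section{Admissible gaps without a late return are rare}
Let $\delta$ be small. For each admissible gap of length at least $\delta$, with left endpoint $a$, use the criterion to choose one periodic sequence $P=(a_i)$ with $\lambda_0(P)=M(P)=a$. For $j\ge1$ put
$$
\Delta_j=\|a_1\ldots a_j\|,\qquad \Delta_{-j}=\|a_{-1}\ldots a_{-j}\|.
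$$
Fix $0<D<d\le1$ and $0<\kappa\le1/40$, and put
$$
\rho=\delta^\kappa,\qquad \tau=\rho^{(d-D)/10}.
$$
A position $j\ne0$ is called
\begin{itemize}
\item an \textit{early return} if $\Delta_j\ge\delta^{1/2}$ and $\lambda_j(P)\ge a-\tau$;
\item a \textit{late return} if $\delta\rho^3\le\Delta_j<\delta^{1/2}$ and $\lambda_j(P)\ge a-\delta^{1/3}$.
\end{itemize}
Let $\cF$ be a family of the chosen sequences. Let $N(r)$ be the number of $r$-words which occur in members of $\cF$ or in their reversals.

\begin{lem}\label{surgery}
The members of $\cF$ which have no early or late return have only $O(\tau^{-10}N(\rho)^2)$ different $\rho^2$-nodes.
\end{lem}
\begin{proof}
For such a member write
$$
a_1a_2\ldots=W_1W_2X_1X_2W_3W_4\ldots,
$$
where the $W_i$ are $(\tau/10)$-words and the $X_i$ are $\rho$-words. Put $X=X_1X_2$. Divide these members into $O(\tau^{-5})$ classes by fixing $W_1,\ldots,W_4$, the parity of $|X|$, and an interval of length $\tau/10$ containing $a$.

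Let $P,P'$ lie in the same class, and mark the objects attached to $P'$ with a prime. Let $Q$ be obtained from $P$ by replacing this one occurrence of $X$ with $X'$. Outside $X$ and $X'$ we identify the positions of $P$ and $Q$ in the obvious way. Put
$$
\phi(P)=\pm[0;X_1],\qquad\psi(P)=\pm[0;X_2^T].
$$
We can choose the signs, depending only on the class, so that the following holds. If
\begin{equation}\label{cross}
\phi(P')<\phi(P)-2\rho\quad\text{and}\quad\psi(P')>\psi(P)+2\rho,
\end{equation}
then $\lambda_0(Q)<\lambda_0(P)$, and $\lambda_j(Q)>\lambda_j(P)$ for all even $j$ to the right of $X$.

We claim that \eqref{cross} is impossible. Suppose it holds. Taking for $j$ a large even multiple of the period gives $M(Q)>a$. So $M(Q)\in\LL$ by Lemma \ref{inL}. We now bound $M(Q)$ from above.

At position $0$ the value is below $a$. At a position in $W_2X'W_3$ it is within $\tau/5$ of the corresponding value for $P'$. That value is below $a'-\tau$, because $P'$ has no early return. So here too the value is below $a$. At every other position $j$,
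$$
|\lambda_j(Q)-\lambda_j(P)|\le\min\bigl(\tau/10,\ \Delta_j/(2\rho^3)\bigr).
$$
Indeed, $W_2$ or $W_3$ lies between $j$ and the change, and $\|W_1W_2X\|\gg\tau^2\rho^2\ge\rho^{2.2}$. There are three cases.
\begin{itemize}
\item If $\Delta_j\ge\delta^{1/2}$, then $\lambda_j(Q)<a-\tau+\tau/10<a$.
\item If $\delta\rho^3\le\Delta_j<\delta^{1/2}$, then $\lambda_j(Q)<a-\delta^{1/3}+\delta^{1/2}\rho^{-3}<a$.
\item If $\Delta_j<\delta\rho^3$, then $\lambda_j(Q)\le a+\delta/2$.
\end{itemize}
Thus $M(Q)$ is a point of $\LL$ inside the gap. This contradiction proves the claim.

Divide the $(\phi,\psi)$-plane into squares of side $3\rho$, and separate them into four groups by the parities of the row and column. By the claim, the squares of one group which are occupied by a given class form a chain in the coordinatewise order. The length of a chain is at most the number of occupied rows plus the number of occupied columns, hence at most $2N(\rho)$. Each square corresponds to $O(1)$ words $X$.

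So there are $O(\tau^{-5}N(\rho))$ words $W_1W_2X$ in all, and they determine the initial $\rho^2$-word of $a_1a_2\ldots$. The same argument applies to $a_{-1}a_{-2}\ldots$.
\end{proof}

\begin{lem}\label{nolate}
Let $K\ge1$, and suppose that for all $r\in[\delta,1]$:
\begin{enumerate}
\item[(i)] $N(r)\le Kr^{-D}$;
\item[(ii)] the members of $\cF$ have at most $Kr^{-d}$ different $r$-nodes;
\item[(iii)] at most $K(r/\delta)^d$ members have the same $r$-node.
\end{enumerate}
Then the number of members without a late return is
$$
O\bigl(K^3\delta^{-d+\kappa(d-D)^2/10}\log(1/\delta)\bigr).
$$
\end{lem}
\begin{proof}
By Lemma \ref{surgery}, (i) and (iii), the number of members without any return is
$$
\ll\tau^{-10}K^2\rho^{-2D}\cdot K(\rho^2/\delta)^d=K^3\delta^{-d}\rho^{d-D}.
$$
Now consider members with an early return $j$. By symmetry we may take $j>0$. Let $r/2<\Delta_j\le r$, where $r$ is one of $O(\log(1/\delta))$ powers of $2$. Choose the $r$-node $(U,a_0,V)$ in at most $Kr^{-d}$ ways. Then choose $a_1\ldots a_j$ in $O(1)$ ways, and the $\tau$-word following $U$ in at most $K\tau^{-D}$ ways. By Lemma \ref{two} there are $O(1)$ choices for the $\tau$-word following $a_j$. These data determine the $r\tau$-node. By (iii), each $r$ contributes $O(K^3\delta^{-d}\tau^{d-D})$ members. Finally $\rho^{d-D}\le\tau^{d-D}=\delta^{\kappa(d-D)^2/10}$.
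\end{proof}

\section{Proof of Theorem \ref{local}}
Write $I=[t_-,t_+]$, and let $\cP$ be the set of periodic sequences $P$ with $M(P)\in I$. Then $\cP$ is invariant under shift and reversal, and the numbers $M(P)$, $P\in\cP$, are dense in $\LL\cap I$.

We need Moreira's dimension formula \cite[Sections 2--3]{Mor}. It states that if $C,C'$ are regular Cantor sets of class $C^2$ and $C$ is not essentially affine, then
$$
\dim_H(C+C')=\min(1,\dim_HC+\dim_HC').
$$
By \cite[Proposition 1]{Mor}, the sets $C(\cB)$ are not essentially affine, and so neither are their images under the maps $g_w$. The next lemma is a local form of \cite[Theorem 1]{Mor}, and its proof follows \cite[Lemma 3]{Mor}.

\begin{lem}\label{dim}
We have $d>0$. For each $\eps>0$, the members of $\cP$ contain $O(r^{-d/2-\eps})$ different $r$-words.
\end{lem}
\begin{proof}
Choose $\ell$ with $2^{2-\ell}<t_+-\max(\LL\cap I)$. Consider the graph whose vertices and edges are the words of lengths $2\ell$ and $2\ell+1$ occurring in members of $\cP$. Every doubly infinite path $B$ has $M(B)<t_+$. Let $D$ be the exponent of convergence of $\sum\|w\|^s$, where $w$ runs over the words spelled by paths. Then $\cP$ contains $O(r^{-D-\eps})$ different $r$-words, which gives $d\le2D$.

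Every edge lies on a cycle, and the graph carries infinitely many periodic sequences. So some vertex lies on two cycles which leave it by different edges, and $D>0$. As $d<1$, it remains to prove $d\ge\min(1,2s)$ for all $0<s<D$.

A \textit{loop} at a vertex $\omega$ is a word $b$ such that $\omega b$ is a path ending at $\omega$. Every path splits into a bounded number of loops and single edges. Hence, for $s<s'<D$, the sum of $\|b\|^{s'}$ over the loops at some vertex $\omega$ diverges. Group these loops by their length and by the integer $k$ with $2^{-k-1}<\|b\|\le2^{-k}$. There are $O(k+1)$ lengths for each $k$, so some group has more than $2^{(k+3)s}+2$ elements. Remove its least and greatest words $b^-,b^+$. What remains is an $s$-system $\cB$.

Let $p$ be a loop at $\omega$ which is a period of a member of $\cP$. Let $t$ be the largest value of $M$ on concatenations of words of $\cB\cup\{b^-,b^+,p\}$. Then $t_-<t<t_+$. There exists $c>0$ such that $\lambda_i\le t-c$ whenever position $i$ lies in a block which is followed by a word of $\cB$. Indeed, replacing that word by $b^-$ or by $b^+$ increases $\lambda_i$ by a definite amount.

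Take a concatenation with $\lambda_0=t$, and let $Z$ be a long central part of it, made of whole blocks. Then every sequence
$$
B=\ldots b_{-2}b_{-1}Zb_1b_2\ldots,\qquad b_i\in\cB,
$$
has $M(B)>\max(t_-,t-c)$. So $M(B)\in\LL\cap I$ by Lemma \ref{inL}, and $M(B)$ is attained in $b_{-1}Z$. The finitely many closed sets $\{B:M(B)=\lambda_i(B)\}$ cover the space of these sequences, so one of them contains a cylinder. Hence $\LL\cap I$ contains a translate of $g_u(C(\cB^T))+g_v(C(\cB))$ for some words $u,v$. The dimension formula completes the proof.
\end{proof}

To count late returns we use the following part of Shmerkin's inverse theorem \cite[Theorem 2.1]{Sh}.

\medskip
\noindent\textit{Given $\eps>0$ and $T_0$, there are an integer $T\ge T_0$ and $\beta>0$ such that the following holds for all large $m=\ell T$. Let $\nu_1,\nu_2$ be probability measures on $2^{-m}\mathbb Z\cap[0,1)$ with $\|\nu_1*\nu_2\|_2\ge2^{-\beta m}\|\nu_1\|_2$. After translating the measures, one can find sets $S_i\subset\operatorname{supp}\nu_i$ with $\nu_2(S_2)\ge2^{-\eps m}$ and the following properties. For $0\le k<\ell$, every dyadic interval of length $2^{-kT}$ which meets $S_i$ contains the same number $R_{i,k}$ of dyadic intervals of length $2^{-(k+1)T}$ meeting $S_i$. For each $k$, either $R_{2,k}=1$ or $R_{1,k}\ge2^{(1-\eps)T}$.}

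\begin{lem}\label{energy}
For each $s>0$ there exists $\beta>0$ with the following property. Let $\mathcal X,\mathcal Y,\mathcal Z$ be sets of $r$-words with at most $N$ elements each, where $N\ge r^{-s}$, and let $h\in\mathbb R$. Then only $O(r^\beta N^2)$ pairs $(X,Y)\in\mathcal X\times\mathcal Y$ satisfy
$$
[0;X]+[0;Y]=h+[0;Z]+O(r)
$$
for some $Z\in\mathcal Z$.
\end{lem}
\begin{proof}
Take $\eps<\min(\sigma,s)/2$ and $T_0$ large. Round the numbers $[0;X]$ and $[0;Y]$ to $2^{-m}\mathbb Z$, where $m=\ell T$ and $2^{-m}\asymp r$. We get sets $E_1,E_2$, and each of their points comes from $O(1)$ words. If $\#E_2\le r^{-s/2}$, there are only $O(r^{s/2}N^2)$ pairs altogether.

Otherwise let $\nu_i$ be uniform on $E_i$, and suppose that the hypothesis of the inverse theorem holds. By \eqref{sigma} and \eqref{cont}, $R_{1,k}\ll2^{(1-\sigma)T}$ with an absolute constant. So $R_{2,k}=1$ for all $k$, and $S_2$ is a single point. For small $r$ this contradicts $\nu_2(S_2)\ge2^{-\eps m}$. Therefore $\|1_{E_1}*1_{E_2}\|_2\ll r^\beta N^{3/2}$. The sums that we count lie in a set of $O(N)$ grid points, and the Cauchy--Schwarz inequality gives the result.
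\end{proof}

Now we prove Theorem \ref{local}.
\begin{proof}
By Lemma \ref{dim}, $\LL\cap I$ is covered by $O(r^{-d-\eps})$ intervals of length $r$. Hence $G_I(\delta)\ll\delta^{-d-\eps}$, and the gaps in $I$ shorter than $\delta$ have total length $O(\delta^{1-d-\eps})$. For the lower bound we use the classical relation between gaps and dimension \cite{BT}. Since $\LL\cap I$ is a null set, its $r$-neighbourhood has measure at most
\begin{equation}\label{nbhd}
2r(G_I(\delta)+1)+(\text{total length of the gaps in $I$ shorter than }\delta).
\end{equation}
This measure is also $\gg r^{1-d+\eps}$, because lower box dimension is at least Hausdorff dimension. Take $r=\delta^{1-\theta}$, with $\theta$ small and $\eps$ much smaller. The second term of \eqref{nbhd} is then negligible, and $G_I(\delta)\gg r^{-d+\eps}$. This proves $G_I(\delta)=\delta^{-d+o(1)}$.

Put $D=d/2$, take $\beta\le1$ from Lemma \ref{energy} with $s=D$, and put $\kappa=\beta/60$. Let $\cF$ consist of the sequences chosen for the admissible gaps in $I$ of length at least $\delta$. Their left endpoints are $\delta$-separated, so each $\delta$-node belongs to $O(1)$ members. By Lemma \ref{dim}, conditions (i)--(iii) of Lemma \ref{nolate} hold with $K=\delta^{-\eps}$, for any fixed $\eps>0$ and small $\delta$. It remains to count the members with a late return $j$, and we may take $j>0$.

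Put $r=\delta^{1/10}$. Let $\Delta/2<\Delta_j\le\Delta$, where $\Delta$ is a power of $2$ in $[\delta\rho^3,2\delta^{1/2}]$. Write
$$
a_{-1}a_{-2}\ldots=XU\ldots,\qquad a_1\ldots a_j=YV,
$$
where $X,Y$ are $r$-words and $U$ is a $(\delta/r)$-word. Then $\|V\|\asymp\Delta/r$. If $\Delta>\delta$, let $V'$ be the $(\delta/\Delta)$-word following $a_j$, and otherwise let $V'$ be empty. The number of choices for $a_0,U,V,V'$ is $O(K^3(r/\delta)^{2D}\rho^{-3})$.

Since $\|V\|\ll\delta^{2/5}$, the word $V$ determines $a_j+[0;a_{j-1},\ldots]$ to within $r$. The relation $\lambda_0(P)=\lambda_j(P)+O(\delta^{1/3})$ therefore becomes
$$
[0;X]+[0;Y]=h+[0;Z]+O(r).
$$
Here $h$ depends only on $a_0$ and $V$, and $Z$ is the $r$-word following $a_j$. By Lemma \ref{energy} there are $O(K^2r^{\beta-2D})$ choices for $(X,Y)$. All these data determine the $\delta$-node. Summing over $\Delta$, we find
$$
O\bigl(K^5\delta^{-d}r^\beta\rho^{-3}\log(1/\delta)\bigr)=O\bigl(K^5\delta^{-d+\beta/20}\log(1/\delta)\bigr)
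$$
members with a late return. The theorem follows on taking $\eps$ small.
\end{proof}

\section{Sums of two large systems have a regular density}
For Theorem \ref{global} we must also treat the parts of $\LL$ which come from Cantor sets of total dimension greater than $1$. Absolute continuity of convolutions of nonlinear self-conformal measures is studied by Algom, Rodriguez Hertz and Wang \cite{ARW}. We need a modulus of continuity which is uniform over cylinders, and we prove it directly for continued fractions. The oscillatory integral estimate is in the spirit of Kaufman \cite{K}. In this section constants depend on the systems.

\begin{lem}\label{anti}
Let $\cB$ be an $s$-system with $s>1/2$, and let $w$ be a concatenation of $n$ independent uniform words of $\cB$. There exists $c>0$ such that
$$
\mathbf P\bigl(\log|g_{uw}'(z)|\in J\bigr)\ll|J|
$$
uniformly in $n$, in the word $u$, in $z\in[0,1]$, and in intervals $J$ with $|J|\ge e^{-cn}$.
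\end{lem}
\begin{proof}
Fix an integer $k$ with $k(s-1/2)\ge2$. We may assume that $n$ is large. Put $n'=\lfloor n/(3k+1)\rfloor$ and write
$$
w=y_0\,p_1p_1'y_1\,p_2p_2'y_2\ldots p_kp_k'y_k,
$$
where each piece consists of at least $n'$ blocks. Condition on the $y_i$. Applying \eqref{cont} at each junction, we get
$$
S:=-\tfrac12\log|g_{uw}'(z)|=\mathrm{const}+\sum_{i=1}^kS_i+O(2^{-n'}),
$$
where
$$
S_i=\alpha_i(p_i)+\beta_i(p_i')+\log\bigl(1+[0;p_i^T][0;p_i']\bigr)
$$
for some real functions $\alpha_i,\beta_i$. The $S_i$ are independent. The laws of $x=[0;p_i^T]$ and $y=[0;p_i']$ satisfy \eqref{frost} for intervals of length at least $2^{-n'}$.

Let $1\le|\xi|\le2^{n'}$, and put $F(x)=\E_{p_i'}\exp\bigl(\mathrm i\xi(\beta_i(p_i')+\log(1+xy))\bigr)$. The function $\log(1+xy)-\log(1+x\tilde y)$ of $x$ has derivative $(y-\tilde y)/((1+xy)(1+x\tilde y))$. Expanding the squares and integrating by parts gives
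$$
\int_0^1\bigl(|F|^2+\xi^{-2}|F'|^2\bigr)dx\ll\E\min\Bigl(1,\frac1{|\xi||y-\tilde y|}\Bigr)\ll|\xi|^{-s},
$$
where $\tilde y$ is an independent copy of $y$. Cut $[0,1]$ into intervals of length $\asymp1/|\xi|$. The variable $x$ falls in each of them with probability $O(|\xi|^{-s})$. The maximum of $|F|^2$ on each is $\ll|\xi|$ times the integral of $|F|^2+\xi^{-2}|F'|^2$ over it. Thus
$$
|\E e^{\mathrm i\xi S_i}|^2\le\E|F(x)|^2\ll|\xi|^{1-2s}.
$$
It follows that $|\E e^{\mathrm i\xi S}|\ll\min(1,\xi^{-2})+|\xi|2^{-n'}$, and the integral of this bound over $|\xi|\le2^{n'/2}$ is $O(1)$. Now apply Esseen's inequality $\mathbf P(S\in J)\ll|J|\int_{|\xi|\le1/|J|}|\E e^{\mathrm i\xi S}|\,d\xi$.
\end{proof}

\begin{lem}\label{besov}
For $i=1,2$ let $\cB_i$ be an $s_i$-system, where $s_1+s_2>1$. Let $x,y$ be independent with laws $\mu_{\cB_1},\mu_{\cB_2}$. There exists $\gamma\in(0,1)$ such that, for all words $u,v$ with $\|u\|\asymp\|v\|\asymp r$, the variable $g_u(x)+g_v(y)$ has a density $f$ satisfying
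$$
\|f(\cdot+h)-f\|_1\ll(|h|/r)^\gamma\qquad(h\in\mathbb R).
$$
\end{lem}
\begin{proof}
We may assume $s_1>1/2$. Let $m$ be the law of $(g_u(x)+g_v(y))/r$. Let $\chi$ be a Schwartz function whose Fourier transform is supported in $1/2\le|\xi|\le2$, and put $\chi_T(t)=T\chi(Tt)$. By the Littlewood--Paley decomposition it suffices to prove $\|m*\chi_T\|_1\ll T^{-\gamma}$ for large $T$.

Choose $n\asymp\log T$ so that any $n$ blocks of $\cB_1$ form a word of size at least $T^{-1/2}$. Put $H=T^\theta$, where $\theta\le1/8$ is a positive constant so small that Lemma \ref{anti} applies to intervals of length $1/H$.

Let $w$ consist of the first $n$ blocks of $x$, and let $e^{-j-1}<\|w\|\le e^{-j}$. The integer $j$ takes $O(\log T)$ values. Let $z$ be the shortest concatenation of the following blocks with $\|z\|\le e^jH/T$. For fixed $j$, this rule defines a word independent of $w$. We have $x=g_{wz}(x')$, where $x'$ again has law $\mu_{\cB_1}$. Taylor's formula at $z_0=g_z(0)$ gives
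$$
g_u(x)/r=\mathrm{const}\pm YX_z+O(H^2T^{-3/2}),
$$
where
$$
X_z=\frac{g_z(x')-z_0}{\|z\|},\qquad Y=\frac{|g_{uw}'(z_0)|\,\|z\|}{r}\asymp\frac HT .
$$
The law of $X_z$ is carried by $[-1,1]$ and satisfies \eqref{frost} uniformly in $z$. By the standard mean square estimate, its characteristic function $\varphi_z$ satisfies $\int_{|\xi|\ll H}(|\varphi_z|^2+|\varphi_z'|^2)\ll H^{1-s_1}$. Hence
$$
\sum_{0\le l\ll H}\ \max_{[l,l+1]}|\varphi_z|^2\ll H^{1-s_1}.
$$
Fix $T/2\le|\xi|\le2T$, and fix $j$ and $z$. Then $|\xi|Y\asymp H$. By Lemma \ref{anti}, the probability that $w$ has this value of $j$ and $|\xi|Y\in[l,l+1]$ is $O(1/H)$. Let $m_1$ be the law of $g_u(x)/r$ conditioned on $w$ and $z$. Summing over $l$ and $j$, we obtain
$$
\E|\widehat m_1(\xi)|^2\ll H^{-s_1}\log T+H^4/T\ll H^{-s_1}\log T .
$$

Let $m_2$ be the law of $g_v(y)/r$ conditioned on the shortest initial concatenation of blocks of $y$ with size at most $H/T$. The same mean square estimate, rescaled, gives $\int_{|\xi|\le2T}|\widehat m_2|^2\ll TH^{-s_2}$. By independence and Plancherel's theorem,
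$$
\E\|m_1*m_2*\chi_T\|_2^2\ll TH^{-s_1-s_2}\log T .
$$
Each $m_1*m_2$ is carried by an interval of length $O(H/T)$. Outside the $(H/T)$-neighbourhood of that interval, $|m_1*m_2*\chi_T|$ has integral $O(1/H)$. Since $m=\E(m_1*m_2)$, the Cauchy--Schwarz inequality gives
$$
\|m*\chi_T\|_1\ll\bigl(H^{1-s_1-s_2}\log T\bigr)^{1/2}+1/H\ll T^{-\gamma}.\qedhere
$$
\end{proof}

\section{A branching family contains a large system}
The next lemma is a variant of \cite[Lemma 2]{Mor}. The new points are that the system is reached from a prescribed past, and that it comes from a finite list which does not depend on the level $t$.

\begin{lem}\label{branch}
Let $0<\eps<1/10$. There are an arbitrarily small $R>0$, a constant $c>0$ and a finite set of words $\mathcal V$ with the following property.

Let $i_0\le1$. Let $\cA$ be a family of sequences which have the same letters $a_i$ for $i\le0$ and satisfy $\lambda_i\le t$ for all $i\ge i_0$. Suppose that their parts $a_1a_2\ldots$ begin with $R^{-d}$ different $R$-words, where $d\ge2\eps$. Then there are $w\in\mathcal V$ and a $(d-\eps)$-system $\cB\subset\mathcal V$ such that every sequence
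$$
B=\ldots a_{-1}a_0\,w\,b_1b_2\ldots,\qquad b_k\in\cB,
$$
satisfies $\lambda_i(B)\le t-c\|a_{i+1}\ldots a_0\|$ for all $i\ge i_0$. For $i\ge0$ the word in this bound is empty.
\end{lem}
\begin{proof}
Put $\theta=\eps/8$, $\eps'=\theta\eps$ and $n=\lceil1/\eps'\rceil$. Take $\rho_0$ small in terms of $\eps$, so that in particular there are at most $1/r$ different $r$-words for $r\le\rho_0$. Define $\rho_{k+1}=\rho_k^{m_k}$, where the integer $m_k$ is large in terms of $\rho_k$ and $\eps$. Put $R=\rho_n$.

\textit{Step 1: choice of a scale.} We keep track of a triple $(k,v,d')$ such that $v$ is followed by at least $\rho_k^{-d'}$ different $\rho_k$-words in the parts $a_1a_2\ldots=v\ldots$ of members of $\cA$. We start with $(n,\emptyset,d)$. Suppose that some word $ve_1\ldots e_j$, where $0\le j<m_{k-1}$ and the $e_i$ are $\rho_{k-1}$-words, is followed by at least $\rho_{k-1}^{-d'-\eps'}$ different $\rho_{k-1}$-words. Then we pass to $(k-1,ve_1\ldots e_j,d'+\eps')$. Since $d'\le1$ throughout, the process stops with $k\ge1$. The length of $v$ is bounded.

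Put $\rho=\rho_{k-1}$ and $m=m_{k-1}$. Consider the tuples $(e_1,\ldots,e_m)$ of $\rho$-words which follow $v$ in members of $\cA$. There are at least $\rho^{-d'm}$ of them. Given $e_1,\ldots,e_{j-1}$, there are fewer than $\rho^{-d'-\eps'}$ choices for $e_j$.

\textit{Step 2: free indices.} Call the index $j$ of a tuple \textit{free} if $e_j$ is neither the least nor the greatest of these choices. The number of tuples with at least $\theta m$ non-free indices is at most
$$
4^m\rho^{-(d'+\eps')(1-\theta)m}\le4^m\rho^{-(d'-\eps')m}\le\tfrac12\rho^{-d'm}.
$$
The other tuples will be called \textit{good}. There are at least $\frac12\rho^{-d'm}$ of them.

Let $j$ be free, and let $B'$ be any sequence of the form $\ldots a_0ve_1\ldots e_j\ldots$. Let $i\ge i_0$ be a position to the left of $e_j$, and let $z$ be the word running from position $i+1$ to the end of $e_j$. Then
\begin{equation}\label{slack}
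\lambda_i(B')\le t-c_0\|z\| .
\end{equation}
Indeed, two members of $\cA$ agree with $B'$ before $e_j$ and deviate from $e_j$ in opposite directions. One of them has $\lambda_i$ larger than $\lambda_i(B')$ by at least $c_0\|z\|$.

\textit{Step 3: loops.} In a good tuple, call $j$ a \textit{cut} if $6\le j<m$ and, for every $l\le m-j$, at most $l/3$ of the indices $j+1,\ldots,j+l$ are non-free. In particular $j+1$ is then free. Going from left to right, we can cover the indices $j$ which violate the last condition by disjoint intervals $[j,j+l)$ such that more than $l/3$ of $j+1,\ldots,j+l$ are non-free. So at most $3\theta m+6$ indices are not cuts.

The \textit{window} of a cut $j$ is $(e_{j-5},\ldots,e_{j+1})$. There are at most $\Omega=\lfloor\rho^{-7}\rfloor$ possible windows. If $j<j'$ are cuts with the same window, we call $e_{j+1}\ldots e_{j'}$ a \textit{loop} with that window.

In a good tuple, go from the first cut to the last cut with the same window, then move to the next cut, and repeat. This splits the tuple into at most $\Omega$ loops and at most $3\theta m+6+\Omega\le4\theta m$ remaining words $e_j$. Suppose that, for every window and every $l$, at most $\rho^{-(d'-5\theta)l}$ loops consist of $l$ words. Then the number of good tuples is at most
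$$
(m^2\Omega+1)^\Omega\rho^{-4\theta m}\rho^{-(d'-5\theta)m}<\tfrac12\rho^{-d'm},
$$
because $m$ is large. This is a contradiction, so some window and some $l$ give more than $\rho^{-(d'-5\theta)l}$ loops.

The lengths of these loops take $O(l\log(1/\rho))\le\rho^{-\theta l}$ values. So we can choose a set $\cB$ of at least $\rho^{-(d'-6\theta)l}$ of them with equal lengths. Each $b\in\cB$ has $\|b\|/4\ge(\rho/100)^l\ge\rho^{(1+\theta)l}$. Hence $\cB$ is a $(d-\eps)$-system. Put $w=ve_1\ldots e_j$, using any good tuple with a cut $j$ that has the chosen window. The lengths of $w$ and of the loops are bounded, which gives the finite set $\mathcal V$.

\textit{Step 4: the bound.} Since all the windows agree, $w$ is followed in $B$ by the word $e_{j+1}$ of its own tuple. So \eqref{slack} proves the bound at all positions up to the end of $w$.

Similarly, each loop $e_{j+1}\ldots e_{j'}$ in $B$ is preceded by the words $e_{j-5},\ldots,e_j$ of its own tuple and followed by $e_{j'+1}$. Let position $i$ lie in $e_{j+p}$, where $1\le p\le j'-j$. Let $j+p+g+1$ be the first free index after $j+p$. It is at most $j'+1$. Since $j$ is a cut, $g\le(p+g)/3$, that is, $2g\le p$.

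Let $B'$ agree with $\ldots a_0ve_1\ldots e_{j+p}$ up to this position, and with $B$ after it. By \eqref{slack}, its value at this position is at most
$$
t-c_0(\rho/100)^{g+2}\le t-c_0\rho^{p+4}.
$$
The sequences $B$ and $B'$ share $p+5$ complete $\rho$-words to the left of the position. Hence $\lambda_i(B)\le t-c_0\rho^{p+4}+\rho^{p+5}\le t-c_0\rho^{m+4}/2$.
\end{proof}

\section{Proof of Theorem \ref{global}}
Fix $\gamma\in(0,1)$ and $C\ge1$. Call an interval $J$ \textit{filled} if there is a probability density $f$, vanishing almost everywhere outside $J\cap\LL$, such that $\|f(\cdot+h)-f\|_1\le C(|h|/|J|)^\gamma$ for all $h$. We consider half-open dyadic intervals of length at most $1$, in the usual grid or in a translate of it.

\begin{lem}\label{stop}
There exists $\zeta=\zeta(\gamma,C)>0$ such that the points of $[2,5]\setminus\LL$ which lie in at least $n$ filled intervals of the grid form a set of measure $O(2^{-\zeta n})$.
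\end{lem}
\begin{proof}
Let $J$ be filled, and rescale it to length $1$. Let $f_p$ be the average of $f$ over the dyadic subintervals of length $2^{-p}$. Then $f_0=1$ and $\|f-f_p\|_1\ll2^{-\gamma p}$. Put $\theta_p=(1+2^{-\gamma p/2})/4$. Consider the maximal subintervals $J'$ on which $f_p<\theta_p$, where $|J'|=2^{-p}$. They cover $J\setminus\LL$, since $\LL$ is closed.

On such an interval $f_{p-1}-f_p\ge\theta_{p-1}-\theta_p\gg2^{-\gamma p/2}$. So those of length $2^{-p}$ have total length $O(2^{-\gamma p/2})$. Moreover, $f$ has integral at least $1/2$ over the complement $S$ of all the $J'$ in $J$. Hence $1/2\le\|f-f_p\|_1+2^p|S|$ for every $p$, and $|S|\gg1$. For small $\zeta>0$ these two facts give, in the original scale,
\begin{equation}\label{renew}
\sum_{J'}|J'|\,(|J|/|J'|)^\zeta\le|J| .
\end{equation}

We now show by induction on $n$ that, for any interval $J$ of the grid, the points of $J\setminus\LL$ lying in at least $n$ filled subintervals of $J$ have measure at most $2^{-\zeta n}|J|$. This is trivial for $n\le0$. For $n\ge1$, by passing to maximal filled subintervals we may assume that $J$ is filled. A point under consideration lies in some $J'$ with $|J'|=2^{-p}|J|$, $p\ge1$, and in at least $n-p$ filled subintervals of $J'$. The inductive hypothesis and \eqref{renew} give the bound.
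\end{proof}

The next lemma says that the endpoints of most gaps have few approximate representations.

\begin{lem}\label{few}
Let $0<\eps<1/10$. There exists $\eta>0$ such that, for small $\delta$, one can discard $O(\delta^{-1+\eta})$ of the gaps of length at least $\delta$ so that the following holds for all $r\in[\delta,1]$. The sequences $A$ which satisfy
\begin{equation}\label{near}
a-r\le\lambda_0(A)\le M(A)\le a
\end{equation}
for the left endpoint $a$ of some remaining gap have, in total, at most $\delta^{-9\eps}r^{-1}$ different $r$-nodes.
\end{lem}
\begin{proof}
Constants in this proof depend on $\eps$. Take $R$ from Lemma \ref{branch}, so small that $R^\eps\le1/2$ and that there are at most $1/R$ different $R$-words. Put $r_k=R^k$. A \textit{vertex of level $k$} is the $r_k$-node of a sequence $A$ with $M(A)\le\lambda_0(A)+r_k$. Its \textit{children} are the vertices of level $k+1$ which extend it. Every vertex of positive level is a child of another, and a vertex has at most $R^{-2}$ children. Call a vertex \textit{rich} if it has more than $R^{-1-3\eps}$ children.

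\textit{Step 1: rich vertices.} Let $(U,a_0,V)$ be a rich vertex of level $k$, with value $\nu$. The sequences which give this vertex have $M\le\nu+3r_k$. Let $R^{-d_-}$ and $R^{-d_+}$ be the numbers of $R$-words which follow $U$ and $V$ in them. Then $d_-+d_+>1+3\eps$ and $d_\pm\le1$, so $d_\pm>3\eps$.

Replace all letters beyond $U$ in these sequences by $1$'s. This changes $\lambda_i$, $i\ge1$, by at most $r_k$. Apply Lemma \ref{branch} at the end of $V$, with $t=\nu+4r_k$, to get a word $w_+$ and a $(d_+-\eps)$-system $\cB_+$. Do the same on the other side to get $w_-$ and $\cB_-$. Consider the sequences $B$ which have central letter $a_0$ and, reading outwards, the two halves
$$
Uw_-b_1'b_2'\ldots\quad(b_i'\in\cB_-),\qquad Vw_+b_1b_2\ldots\quad(b_i\in\cB_+).
$$
For $i\ge1$ they satisfy
$$
\lambda_i(B)\le\nu+5r_k-c\|a_{i+1}\ldots a_{|V|}\|.
$$
The size here is $1$ for $i\ge|V|$ and at least $2^{i-1}r_k/25$ for $i<|V|$. The same holds on the left. So there are constants $\ell,k_0$ such that, for $k\ge k_0$, we have $|U|,|V|>\ell$ and
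$$
\lambda_i(B)\le\nu-2r_k\le\lambda_0(B)\qquad(|i|>\ell).
$$

Call a vertex of level $k\ge k_0$ \textit{degenerate} if some sequence with this $r_k$-node has $\lambda_i>\lambda_0$ for some $0<|i|\le\ell$. A sequence $A$ which gives such a vertex has $\lambda_i(A)-\lambda_0(A)=O(r_k)$. By Lemma \ref{two} and \eqref{sigma}, there are $O(r_k^{\sigma-1})$ degenerate vertices of level $k$.

If our rich vertex is not degenerate, then $M(B)=\lambda_0(B)$ for all the sequences $B$ above. Thus
$$
a_0+g_{Uw_-}(C(\cB_-))+g_{Vw_+}(C(\cB_+))\subset\MM\cap[\nu-2r_k,\nu+2r_k].
$$
The set $\MM\setminus\LL$ has measure zero by \cite{MM}. So Lemma \ref{besov} shows that every interval of length at most $80r_k$ containing $[\nu-2r_k,\nu+2r_k]$ is filled. The constants $\gamma,C$ are uniform, because $w_\pm$ and $\cB_\pm$ come from a finite list.

\textit{Step 2: the discarded gaps.} Let $n$ be the largest integer with $r_n\ge\delta$. For a gap of length at least $\delta$ with left endpoint $a$, call a level $k\in[\eps n,n]$ \textit{marked} if some rich vertex of level $k$ has value within $3r_k$ of $a$. Discard the gap if at least $\eps n$ levels are marked.

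The number of gaps for which a degenerate vertex marks some level is
$$
\ll\sum_{k\ge\eps n}r_k^{\sigma-1}\cdot r_k/\delta\ll\delta^{\sigma\eps-1}.
$$
Take any other discarded gap, a point $x\in(a,a+\delta)$, and a marked level $k$. Choose $p$ with $40r_k\le2^{-p}<80r_k$. Different levels give different $p$. The point $x$ is at distance at least $2^{-p}/6>6r_k$ from one of the sets $2^{-p}\mathbb Z$ and $2^{-p}\mathbb Z+1/3$. In the corresponding grid, the interval of length $2^{-p}$ containing $x$ is filled, by Step 1. Hence $x$ lies in at least $\eps n/2$ filled intervals of one of the two grids. By Lemma \ref{stop}, such points have measure $O(\delta^\eta)$ for some $\eta>0$. So there are $O(\delta^{-1+\eta})$ such gaps.

\textit{Step 3: the count.} Let $A$ satisfy \eqref{near} for a remaining gap, and let $k$ be the largest integer with $r_k\ge r$. For each $k'\le k$, the $r_{k'}$-node of $A$ is a vertex whose value is within $3r_{k'}$ of $a$. So at most $2\eps n+1$ of these vertices are rich. Choosing first the rich levels and then the successive children, we find
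$$
\ll2^nR^{-(1+3\eps)k}R^{-4\eps n}\le\delta^{-8\eps}r^{-1}
$$
possible $r_k$-nodes. Each of them extends to $O(1)$ different $r$-nodes.
\end{proof}

Now we prove Theorem \ref{global}.
\begin{proof}
Clearly $G(\delta)\le3/\delta$. The set $\LL\cap(-\infty,t_1)$ has measure zero, so there are points $t\notin\LL$ with $t<t_1$ arbitrarily close to $t_1$. Theorem \ref{local} for $I=[2,t]$ gives $G(\delta)\ge\delta^{-d(t)+o(1)}$. Since $d(t)\to1$ as $t\to t_1$, we get $G(\delta)=\delta^{-1+o(1)}$.

In Section 4 take $d=1$, $D=1-\sigma$ and $\kappa=\sigma/100$. Apply Lemma \ref{few} with $\eps=\kappa\sigma^2/1000$, and put $K=\delta^{-9\eps}$. Let $\cF$ consist of the sequences chosen for the remaining admissible gaps. In Lemma \ref{nolate}, condition (i) follows from \eqref{sigma} and condition (ii) from Lemma \ref{few}. Condition (iii) holds because the left endpoints are $\delta$-separated. So the number of members without a late return is
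$$
O\bigl(\delta^{-1+\kappa\sigma^2/10-27\eps}\log(1/\delta)\bigr).
$$

To count the other members put $r=\delta^{1/10}$. Let $\mathcal S$ be the set of $r$-nodes in Lemma \ref{few}, so that $\#\mathcal S\le K/r$. Call a gap \textit{crowded} if more than $K^2$ elements of $\mathcal S$ have values within $3r$ of its left endpoint. Each element of $\mathcal S$ is within $3r$ of $O(r/\delta)$ endpoints. Hence there are $O(\delta^{-1}/K)$ crowded gaps.

Consider a member $P$ whose gap is not crowded and which has a late return $j$, say with $j>0$. Let $\Delta/2<\Delta_j\le\Delta$, where $\Delta$ is a power of $2$ in $[\delta\rho^3,2\delta^{1/2}]$. Note that $\delta\le\Delta/r\le2\delta^{2/5}$. We make three choices.

First choose the $(\Delta/r)$-node $(U,a_0,V)$ of $P$, in at most $Kr/\Delta$ ways. This confines $a$ to an interval of length less than $r$.

Next choose the $r$-node of $P$ at position $j$. The shifted sequence satisfies \eqref{near}, so this node lies in $\mathcal S$ and has value within $3r$ of $a$. By comparing with the least and the greatest non-crowded endpoint in our interval, we see that there are at most $2K^2$ choices. Write $a_1\ldots a_j=VV'$. Then $\|V'\|\asymp r$, so the node at $j$ leaves only $O(1)$ possibilities for $V'$.

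Finally choose the $r$-word following $U$, in $O(r^{\sigma-1})$ ways.

These choices determine $a$ to within $O(\Delta)$. This leaves $O(1+\Delta/\delta)=O(\Delta/(\delta\rho^3))$ gaps. Multiplying, and summing over $\Delta$, we get
$$
O\bigl(K^3\delta^{-1}r^\sigma\rho^{-3}\log(1/\delta)\bigr)=O\bigl(\delta^{-1+7\sigma/100-27\eps}\log(1/\delta)\bigr)
$$
members. Each of our bounds, including that for the discarded gaps, saves a power of $\delta$. This proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{closure}}
An isolated point of $\LL$ equals $M(P)$ for some periodic $P$, so it is admissible by the criterion. Hence $\overline{\cN}\subset\LL'$.

Conversely, let $x\in\LL'\cap J$. There are arbitrarily short compact intervals $I\subset J$ which contain $x$ and have endpoints outside $\LL$. We show that each of them meets $\cN$. If $\dim_H(\LL\cap I)<1$, this follows from Theorem \ref{local}.

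Suppose that $\dim_H(\LL\cap I)=1$ and that all gaps in $I$ are admissible. Theorem \ref{global} gives $G_I(\delta)\ll\delta^{-1+\eta}$, where we may take $\eta<1$. Since $\LL\cap I$ has measure zero, \eqref{nbhd} with $r=\delta$ shows that its $\delta$-neighbourhood has measure $O(\delta^\eta)$. Then its dimension is at most $1-\eta$, a contradiction. This proves the first assertion.

It applies to $J=(-\infty,t_1)$. The function $d$ is continuous and $d(t)<d(t_1)$ for $t<t_1$, so $t_1$ is a limit from the left of points of $\LL'$. Thus $t_1\in\overline{\cN}$ as well. Finally, $\min\LL'=3$ gives $\inf\cN=3$. As $\LL\setminus\LL'$ is countable, we also get $\dim_H\overline{\cN}\ge d(t_1)=1$. \qed

\begin{thebibliography}{99}
\bibitem{ARW} A. Algom, F. Rodriguez Hertz, Z. Wang, \textit{Absolutely continuous convolutions and projections of fractal measures}, arXiv:2609.36035.
\bibitem{BT} A. S. Besicovitch, S. J. Taylor, \textit{On the complementary intervals of a linear closed set of zero Lebesgue measure}, J. London Math. Soc. 29 (1954), 449--459.
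\bibitem{CF} T. W. Cusick, M. E. Flahive, \textit{The Markoff and Lagrange spectra}, Math. Surveys Monogr. 30, Amer. Math. Soc., 1989.
\bibitem{EMM} H. Erazo, C. Matheus, C. G. Moreira, \textit{Boundary of the Lagrange and Markov spectra near Hall's ray}, arXiv:2611.27731.
\bibitem{G1} D. Gayfulin, \textit{Attainable numbers and the Lagrange spectrum}, Acta Arith. 179 (2017), 185--199.
\bibitem{G2} D. Gayfulin, \textit{Admissible endpoints of gaps in the Lagrange spectrum}, Mosc. J. Comb. Number Theory 8 (2019), 47--56.
\bibitem{JMM} L. Jeffreys, C. Matheus, C. G. Moreira, \textit{New gaps on the Lagrange and Markov spectra}, arXiv:2209.12876.
\bibitem{K} R. Kaufman, \textit{Continued fractions and Fourier transforms}, Mathematika 27 (1980), 262--267.
\bibitem{Mal} A. V. Malyshev, \textit{Markov and Lagrange spectra (survey of the literature)}, Zap. Nauchn. Sem. LOMI 67 (1977), 5--38.
\bibitem{MM} C. Matheus, C. G. Moreira, \textit{Fractal geometry of the complement of Lagrange spectrum in Markov spectrum}, Comment. Math. Helv. 95 (2020), 593--633.
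\bibitem{MMPV} C. Matheus, C. G. Moreira, M. Pollicott, P. Vytnova, \textit{Hausdorff dimension of Gauss--Cantor sets and two applications to classical Lagrange and Markov spectra}, Adv. Math. 409 (2022), 108693.
\bibitem{Mor} C. G. Moreira, \textit{Geometric properties of the Markov and Lagrange spectra}, Ann. of Math. 188 (2018), 145--170; numbering as in arXiv:1612.05782.
\bibitem{Sh} P. Shmerkin, \textit{On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions}, Ann. of Math. 189 (2019), 319--391.
\bibitem{Y} K. Yamada, \textit{Intervals in the Lagrange and Markov spectra}, arXiv:2612.39774.
\end{thebibliography}

\end{document}
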